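\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pv}{\mathsf{p}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\dto}{\overset{d}{\to}}

\title{\bf A Bagged Anderson-Rubin Test for Arbitrary First-Stage Learners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tests in heteroskedastic instrumental variable models whose first stage is fitted by an arbitrary learning algorithm. Under weak identification such algorithms have called for sample splitting, because statistics that reuse observations have unknown and generally non-normal null distributions. We calibrate the average of the split-sample Anderson-Rubin statistic over all splits by solving one differential equation in the subsampling weights. The resulting $p$-value is asymptotically uniform for any number and strength of instruments and for every learner whose predictions are not dominated by a single observation. The learner need not be linear, stable or convergent, and the first-stage errors are unrestricted. Against local alternatives, the test trained on half-samples is strictly more powerful than the split-sample test whenever the latter has a limiting noncentrality. If the averaged statistic is asymptotically normal, it attains the power of the infeasible test that knows its variance. The noncentrality then rises by a factor of at least $\sqrt2$, and no test can guarantee more. With standard learners, the same calibration reproduces the classical Anderson-Rubin, Kleibergen and efficient tests, and matches the power of the jackknifed tests.
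\end{abstract}

\section{Introduction}

When there are many instrumental variables (IVs), the power of a test depends on how they are combined. Ridge regression suits a dense first stage, the Lasso a sparse one, and trees one with interactions. Researchers would like to choose freely among such learners, use the whole sample, and remain protected against weak identification and heteroskedasticity. Dov\`i, Kock and Mavroeidis (2024, henceforth DKM) achieve this for ridge regression by jackknifing the Anderson and Rubin (1949, henceforth AR) statistic. Their argument relies on the statistic being a quadratic form. With a general learner, the null distribution depends on the algorithm, on the first stage, and on the covariance between the structural and first-stage errors of each observation.

We propose a bagged AR (BAR) test that needs no knowledge of these objects. The learner is fitted on random subsamples and evaluated on their complements. The subsampling probabilities are then tilted along a curve determined by the fitted scores, and the $p$-value is a tail integral along that curve.

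Existing tests fall into three groups according to what they permit in the first stage.

The first group uses linear fits. It includes the tests of Kleibergen (2002, 2005) and Moreira (2003) for a fixed number of IVs, and the jackknifed tests of Crudu et al.\ (2021), Mikusheva and Sun (2022), Matsushita and Otsu (2024) and DKM for a diverging number. Lim et al.\ (2024) give a bootstrap AR test that covers both cases. They leave its score version as a conjecture, for settings in which the first-stage residuals can be estimated consistently. The jackknife K test of Navjeevan (2023) also covers both cases, but requires consistent estimation of the conditional slope of the endogenous variable on the structural error.

The second group allows general learners through cross-fitting, provided that the fitted functions converge (Chen et al., 2020; Meng, 2026). Convergence of the fitted instrument is not assured when the first stage is weak.

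The third group allows any learner and splits the sample (Angrist and Krueger, 1995; Dufour and Jasiak, 2001; Mikusheva, 2021). The training observations are then lost to the test. Table \ref{tab} summarises the comparison.

Our contribution is threefold. First, the BAR test has exact asymptotic size under the conditions that make a single split valid (Theorem \ref{thm:size}). Even for linear learners, this gives a heteroskedasticity-robust score test for any number of IVs without the auxiliary estimation just mentioned. Second, we prove a power guarantee for arbitrary learners (Theorem \ref{thm:power}). It shows that equal sample splitting is strictly dominated, and that the BAR test has oracle power whenever the averaged statistic is asymptotically normal. The guaranteed gain in that case is the largest possible (Proposition \ref{prop:sharp}). Third, in the settings where specialised tests are available, the BAR test reproduces them or matches their power (Propositions \ref{prop:few} and \ref{prop:jack}).

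Regarding notation, $\|\cdot\|$ and $\|\cdot\|_\infty$ are the Euclidean and supremum norms, and $\|\cdot\|_{op}$ and $\|\cdot\|_F$ are the operator and Frobenius norms. The entrywise product is $\circ$, $\iota$ is a vector of ones, $x_+:=\max(x,0)$ and $0/0:=0$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $z_\alpha:=\Phi^{-1}(1-\alpha)$.

Section \ref{sec:model} sets out the model. Section \ref{sec:test} defines the test and establishes its size. Section \ref{sec:power} studies power, and Section \ref{sec:conc} concludes. The Supplementary Material contains the proofs.

\begin{table}[t]
\footnotesize\centering
\caption{Heteroskedasticity-robust tests under weak identification.}\label{tab}
\begin{tabular}{p{4.1cm}p{2.5cm}p{2.5cm}p{5cm}}
\toprule
 & Number of IVs & First stage & Main further restriction\\
\midrule
Kleibergen (2005) & fixed & least squares & \\
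Mikusheva and Sun (2022) & diverging, $<n$ & least squares & leverages bounded away from one\\
DKM & diverging rank & ridge & enough off-diagonal mass\\
Lim et al.\ (2024) & any & ridge & AR form only\\
Navjeevan (2023) & any & linear & conditional slope is estimable\\
Cross-fitting & any & any & fitted instrument converges\\
Split sample & any & any & Assumption \ref{as:2}; part of the sample is not evaluated\\
\midrule
BAR & any & any & Assumption \ref{as:2}\\
\bottomrule
\end{tabular}
\end{table}

\section{Model}\label{sec:model}

The model is
\[
y=X\beta+\varepsilon,\qquad X=\Pi+V,
\]
where $y$ is $n\times1$, $X$ is $n\times g$, and $\varepsilon$ and $V$ have mean zero. The $n\times k_n$ matrix of IVs, $Z$, is treated as fixed, and $\Pi=\E[X]$ may depend on it in any way. There are no included exogenous covariates. We test $H_0:\beta=\beta_0$, and confidence sets follow by inversion. Write $D_i:=(y_i,X_i)$ and
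\[
e:=y-X\beta_0,\qquad m:=\E[e]=\Pi(\beta-\beta_0),\qquad \xi:=e-m,\qquad\sigma_i^2:=\Var[e_i].
\]
Under $H_0$, $m=0$ and $e=\xi=\varepsilon$. All distributions, and the learner defined next, may change with $n$.

A \emph{learner} assigns to each training set $B\subseteq\{1,\dots,n\}$ a vector $F(B)\in\R^n$ that is a measurable function of $D_B:=(D_j)_{j\in B}$ and satisfies $F_i(B)=0$ for $i\in B$. It may use $Z$ and $\beta_0$ freely. Typically $F_i(B)$ is an out-of-sample prediction of $X_i$, which leads to a score test, or of $e_i$, which leads to an AR test. Tuning and model selection on $D_B$ count as part of the learner. A randomised algorithm is covered by fixing its seeds.

\section{The BAR test}\label{sec:test}

\subsection{Definition of the BAR test}

Fix $p\in(0,1)$ and let $q:=1-p$. Let $B$ contain each index independently with probability $p$, independently of the data, and let $b\in\{0,1\}^n$ be its indicator vector. Averages over $B$ given the data are denoted by $\av{\cdot}$, while $\E$ and $\Pp$ refer to the data and $B$ jointly. For a fixed $c_0>0$, define
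\begin{equation}\label{eq:u}
u_i(B):=\frac{e_iF_i(B)}{\sqrt{\sum_je_j^2F_j(B)^2+c_0\|F(B)\|_\infty^2}},\qquad T(B):=\sum_{i=1}^nu_i(B).
\end{equation}
The term with $c_0$ is asymptotically negligible and only guards against a very small denominator. The split-sample test rejects if $T(B)>z_\alpha$. The bagged statistic is $\av{T}$.

For $\eta\in\R^n$ and any function $Y$ of $B$, define the tilted average $\av{Y}_\eta:=\av{Ye^{\eta'b}}/\av{e^{\eta'b}}$. Let $\eta(t)$, $t\in\R$, solve
\begin{equation}\label{eq:flow}
\dot\eta(t)=\av{u}_{\eta(t)},\qquad\eta(0)=0.
\end{equation}
Since $\|u(B)\|\le1$, the right-hand side is bounded and Lipschitz by Lemma \ref{lem:tilt}, so the solution exists and is unique. Put
\begin{equation}\label{eq:w}
w(t):=\exp\left\{-q\left(\iota'\eta(t)+\tfrac12\|\eta(t)\|^2\right)\right\}.
\end{equation}

\begin{definition}\label{def}
Fix a window length $\tau>0$, and draw $U$ uniformly on $(0,\tau)$, independently of the data. The BAR $p$-value is
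\[
\pv:=\int_0^{\tau-U}w(t)\,dt\Big/\int_{-U}^{\tau-U}w(t)\,dt.
\]
The one-sided BAR test rejects if $\pv\le\alpha$. The two-sided test rejects if $\min(\pv,1-\pv)\le\alpha/2$.
\end{definition}

The following informal argument motivates the definition. Under $H_0$, multiplying the density of $D_i$ by $1+\theta_ie_i$ preserves total mass. To first order, it has the same effect on the learner as multiplying the inclusion probability of observation $i$ by $1+\theta_ie_i$. Tilting the subsampling weights therefore imitates a shift of $e_i$ together with the part of $X_i$ that is correlated with it, although this correlation is never estimated. Equation \eqref{eq:flow} traces such a shift in the direction favoured by the learner, and $w$ is the null density along the resulting curve.

\subsection{Asymptotic properties of the BAR test}

\begin{assumption}\label{as:1}
$D_1,\dots,D_n$ are independent, and there is a constant $C_0$ such that $\sigma_i^2\ge1/C_0$ and $\E[e_i^4]\le C_0$ for all $i$ and $n$.
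\end{assumption}

\begin{assumption}\label{as:2}
$\|F(B)\|_\infty/\|F(B)\|\pto0$.
\end{assumption}

Under $H_0$, the moment conditions in Assumption \ref{as:1} are those of DKM. They do not involve $X$, which need not have moments for Theorem \ref{thm:size}. Assumption \ref{as:2} is the usual negligibility condition for asymptotic normality of $T(B)$. It can be enforced for any algorithm. If the predictions are truncated at their $K_n$-th largest absolute value, the ratio is at most $K_n^{-1/2}$, so any $K_n\to\infty$ suffices.

\begin{theorem}\label{thm:size}
Suppose Assumptions \ref{as:1} and \ref{as:2} and $H_0$ hold. For every fixed $p$, $c_0$ and $\tau$, $\pv$ converges in distribution to the uniform law on $(0,1)$. Hence both tests in Definition \ref{def} have asymptotic size $\alpha$.
\end{theorem}

The theorem applies to every sequence of models and learners. For given $C_0$ and $\delta_n\to0$, the convergence is therefore uniform over all $k_n$, $Z$, first stages, and learners with $\|F(B)\|_\infty\le\delta_n\|F(B)\|$. The statistic $\av{T}$ need not have a limit distribution.

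In practice $\av{\cdot}$ is replaced by the average over $M$ independent draws $B_1,\dots,B_M$. The learner is fitted once on each draw and is not refitted along the curve. Equation \eqref{eq:flow} then evolves in the span of $u(B_1),\dots,u(B_M)$. Call the resulting $p$-value, computed with the same $U$, $\hat\pv$.

\begin{proposition}\label{prop:mc}
If $\av{T^2}=O_p(1)$, which holds under the conditions of Theorem \ref{thm:size}, and $M\to\infty$ at any rate, then $\hat\pv-\pv\pto0$.
\end{proposition}

\subsection{Closest alternatives in the literature}

Within the IV literature, the closest test is that of Navjeevan (2023). Following Kleibergen, it subtracts an estimate of $e_i\,\mathrm{Cov}[X_i,e_i]/\sigma_i^2$ from $X_i$ and applies a linear smoother to the result. Under Assumption \ref{as:1} these $n$ slopes are unrestricted and cannot be estimated consistently.

Averages over sample splits have also been studied outside the IV setting. They need not be asymptotically normal (Kim and Ramdas, 2024), and bounds that allow arbitrary dependence between splits are conservative (Meinshausen et al., 2009). Guo and Shah (2025) obtain exact asymptotic size and oracle power for i.i.d.\ data by rank-transformed subsampling. Their method needs small subsamples to reproduce the limit law of the full sample, which need not happen along weak-IV or many-IV sequences. Fava (2025, 2026) proves central limit theorems under convergence or locality conditions on the learner. He and Yan (2026) calibrate non-normal limits for a fixed number of folds and features. We are not aware of an earlier counterpart to Theorem \ref{thm:size} or Theorem \ref{thm:power}.

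Several ingredients are borrowed. Bagging is due to Breiman (1996), and Soloff et al.\ (2024) show that it stabilises any algorithm; Lemma \ref{lem:tilt}(ii) is a bound of this type. Buja and Stuetzle (2006) analyse bagging through orthogonal decompositions, as we do in Lemma \ref{lem:var}. Exponential tilting of resampling weights goes back to Efron (1981). Conditioning on a curve through the data underlies the directional tests of Fraser and Massam (1985). The random placement of the window follows Besag and Clifford (1989). Equation \eqref{eq:QI} is an analogue of the change-of-measure formula for flows on Gaussian space (Cruzeiro, 1983), and we derive it by the leave-one-out method of Stein (1986).

\section{Power}\label{sec:power}

We state results for the one-sided test. Replacing $F$ by $-F$ and $U$ by $\tau-U$ turns $\pv$ into $1-\pv$, so the bounds apply to the two-sided test, in either direction, with $\alpha/2$ in place of $\alpha$. The window has to be long for the test to exploit the whole curve. We therefore measure power by
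\[
\mathcal P:=\liminf_{\tau\to\infty}\,\liminf_{n\to\infty}\,\Pp(\pv\le\alpha).
\]

\subsection{Arbitrary learners}

Define
\[
G(B):=\frac{F(B)}{\|\sigma\circ F(B)\|},\qquad\lambda(B):=m'G(B),\qquad N_n:=\av{\xi'G}.
\]
Here $\lambda(B)$ is the noncentrality of the split-sample statistic and $N_n$ is the noise in the bagged statistic.

\begin{assumption}\label{as:3}
$\|m\circ G(B)\|\pto0$, and $\E[(\lambda-\lambda(B))_+^2]\to0$ for a constant $\lambda>0$.
\end{assumption}

The first condition holds if $\|m\|_\infty\to0$. The second restricts only the quality of the predictions, which may otherwise vary arbitrarily with the training data. If $\lambda(B)\to\lambda$ in $L^2$, the split-sample test has limiting power $\Phi(\lambda-z_\alpha)$, and $\av{T}=N_n+\lambda+o_p(1)$ by Lemma \ref{lem:stud}. Let
\[
\kappa_p:=\max_{d=1,2,\dots}d\,q\,p^{d-1}.
\]
Then $\kappa_p=q$ for $p\le1/2$, and $q<\kappa_p\le1/2$ for $p>1/2$.

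\begin{theorem}\label{thm:power}
Suppose Assumptions \ref{as:1} and \ref{as:2} hold.
\begin{enumerate}
\item Under Assumption \ref{as:3}, $\mathcal P\ge\Phi(\lambda-z_\alpha)$. The inequality is strict if $p\ge1/2$.
\item Under Assumption \ref{as:3}, if $N_n\dto\mathcal N[0,v]$ with $v>0$, then $v\le\kappa_p$ and
\[
\mathcal P\ge\Phi(\lambda/\sqrt v-z_\alpha)\ge\Phi(\lambda/\sqrt{\kappa_p}-z_\alpha).
\]
\item If $\E[(1-\lambda(B)/\lambda_n)_+^2]\to0$ for some $\lambda_n\to\infty$, then $\Pp(\pv\le\alpha)\to1$ for every $\tau$.
\end{enumerate}
\end{theorem}

Part 1 needs no information on the distribution of $N_n$. In part 2, $\Phi(\lambda/\sqrt v-z_\alpha)$ is the power of the infeasible test that compares $\av T$ with $\sqrt v\,z_\alpha$ when $\lambda(B)\to\lambda$ in $L^2$. For $p\le1/2$ the noncentrality is at least $\lambda/\sqrt q$, which corresponds to enlarging the evaluation sample from $qn$ to $n$ observations. The next result shows that no procedure can guarantee more.

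\begin{proposition}\label{prop:sharp}
For every $p\in(0,1)$ and $\lambda>0$ there are a learner, a null model and a family of alternatives, all satisfying Assumptions \ref{as:1} and \ref{as:2}, with the following properties. Under the alternatives, Assumption \ref{as:3} holds, $\lambda(B)\to\lambda$ in $L^2$, and $N_n\dto\mathcal N[0,\kappa_p]$. Every test of asymptotic level $\alpha$ has limiting power at most $\Phi(\lambda/\sqrt{\kappa_p}-z_\alpha)$ along some sequence of these alternatives.
\end{proposition}

\subsection{Classical and jackknifed tests}

We first consider learners that asymptotically combine a fixed number of instruments. With weak IVs, $\lambda(B)$ then remains random, so Theorem \ref{thm:power} need not apply. The limit of $\pv$ can instead be computed.

\begin{proposition}\label{prop:few}
Suppose Assumption \ref{as:1} holds and $\|m\|=O(1)$. Let $f$ be a non-random $n\times l$ matrix with rows $f_i'$, where $l$ is fixed, $\max_i\|f_i\|\to0$ and $\sum_i\sigma_i^2f_if_i'\to I_l$. Put $Y_n:=f'e$, and suppose
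\[
\|G(B)-q^{-1/2}(\iota-b)\circ f\nu(B)\|\pto0.
\]
In each of the following cases, $\pv-\pv^*\pto0$ as $n\to\infty$ followed by $\tau\to\infty$.
\begin{enumerate}
\item $l=1$, $\nu(B)=1$, and $\pv^*=1-\Phi(Y_n)$.
\item $\nu(B)$ is the unit vector in the direction of $f'(b\circ e)$, and $\pv^*$ is the $\chi^2_l$ upper tail probability at $\|Y_n\|^2$.
\item $\nu(B)$ is the unit vector in the direction of $f'(b\circ x)$, and $\pv^*=1-\Phi(Y_n'W_n/\|W_n\|)$ with $W_n:=f'x$. Here $x_i$ is a function of $D_i$ that is uncorrelated with $e_i$, the $x_i$ have uniformly bounded fourth moments, $\|\E x\|=O(1)$, and $\Var[x_i]=\omega\sigma_i^2$ for a constant $\omega>0$.
\end{enumerate}
\end{proposition}

Part 1 covers any learner whose normalised predictions converge, at any rate. If $g=1$ and $f_i\propto\Pi_i/\sigma_i^2$, it gives the efficient test based on the optimal instrument of Chamberlain (1987). Part 2 gives the heteroskedasticity-robust AR test when $f$ is a normalised version of $Z$. Part 3 gives the test of Kleibergen (2002) when the errors are homoskedastic and $x_i$ is $X_i$ net of its projection on $e_i$.

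We next consider linear smoothers of many IVs.

\begin{proposition}\label{prop:jack}
Suppose Assumption \ref{as:1} holds. Let $A$ be a non-random symmetric matrix with zero diagonal. Let $x_i$ be a function of $D_i$ with mean $\mu_i$, $\Var[x_i]\ge1/C_0$ and $\E[x_i^4]\le C_0$, and let $F(B)=(\iota-b)\circ A(b\circ x)$. With $s_n^2:=\|A\mu\|^2+\|A\|_F^2$, suppose
\[
\|m\|_\infty\to0,\qquad(1+\|m\|)(\|A\|_{op}+\|A\mu\|_\infty)=o(s_n).
\]
If $m'A\mu/s_n\to c_1>0$ and $e'Ax/s_n\dto\mathcal N[c_1,c_2^2]$ with $c_2>0$, then $\mathcal P\ge\Phi(c_1/c_2-z_\alpha)$ for every $p$.
\end{proposition}

The bound is the power of the test that divides $e'Ax$ by its true asymptotic standard deviation. Take $A$ to be the off-diagonal part of $Z(Z'Z+\gamma_nI)^{-1}Z'$. Then $x=e$ gives the statistic of DKM, and $x=X$ gives a jackknifed score statistic. Under the assumptions of DKM, $\|A\|_{op}\le1$ and $\|A\|_F^2$ is of the order of $\mathrm{rank}(Z)$. The second displayed condition then holds if $\|A\mu\|_\infty=O(1)$ and $\|m\|^2=o(\mathrm{rank}(Z))$.

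\section{Conclusion}\label{sec:conc}

An arbitrary first-stage learner can be used on the whole sample without giving up robustness to weak identification, heteroskedasticity or the number of IVs. The BAR test has exact asymptotic size, improves on sample splitting, and recovers the classical and jackknifed tests in their own settings.

The results are asymptotic and we report no simulations, so the finite-sample choice of $p$, $\tau$ and $M$ remains to be studied. The oracle bound in Theorem \ref{thm:power} is proved only when the bagged statistic is asymptotically normal. Included covariates and dependent observations are not covered.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Anderson, T.\ W.\ and H.\ Rubin (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. \emph{Ann.\ Math.\ Statist.} 20.

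Angrist, J.\ D.\ and A.\ B.\ Krueger (1995). Split-sample instrumental variables estimates of the return to schooling. \emph{J.\ Bus.\ Econ.\ Statist.} 13.

Besag, J.\ and P.\ Clifford (1989). Generalized Monte Carlo significance tests. \emph{Biometrika} 76.

Breiman, L.\ (1996). Bagging predictors. \emph{Machine Learning} 24.

Buja, A.\ and W.\ Stuetzle (2006). Observations on bagging. \emph{Statist.\ Sinica} 16.

Chamberlain, G.\ (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J.\ Econometrics} 34.

Chen, J., D.\ L.\ Chen and G.\ Lewis (2020). Mostly harmless machine learning: learning optimal instruments in linear IV models. arXiv:2011.06158.

Crudu, F., G.\ Mellace and Z.\ S\'andor (2021). Inference in instrumental variable models with heteroskedasticity and many instruments. \emph{Econometric Theory} 37.

Cruzeiro, A.\ B.\ (1983). \'Equations diff\'erentielles sur l'espace de Wiener et formules de Cameron-Martin non-lin\'eaires. \emph{J.\ Funct.\ Anal.} 54.

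Dov\`i, M.-S., A.\ B.\ Kock and S.\ Mavroeidis (2024). A ridge-regularized jackknifed Anderson-Rubin test. \emph{J.\ Bus.\ Econ.\ Statist.} 42. arXiv:2209.03259.

Dufour, J.-M.\ and J.\ Jasiak (2001). Finite sample limited information inference methods for structural equations and models with generated regressors. \emph{Internat.\ Econ.\ Rev.} 42.

Efron, B.\ (1981). Nonparametric standard errors and confidence intervals. \emph{Canad.\ J.\ Statist.} 9.

Fava, B.\ (2025). Training and testing with multiple splits: a central limit theorem for split-sample estimators. arXiv:2511.04957.

Fava, B.\ (2026). Cross-fitting under nonregularity: normality and inference via locality. arXiv:2610.02944.

Fraser, D.\ A.\ S.\ and H.\ Massam (1985). Conical tests: observed levels of significance and confidence regions. \emph{Statist.\ Hefte} 26.

Guo, F.\ R.\ and R.\ D.\ Shah (2025). Rank-transformed subsampling: inference for multiple data splitting and exchangeable $p$-values. \emph{J.\ R.\ Stat.\ Soc.\ B} 87.

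He, E.\ and Z.\ Yan (2026). Non-normal limits and joint calibration of cross-fitted heterogeneity tests. arXiv:2611.15333.

Kim, I.\ and A.\ Ramdas (2024). Dimension-agnostic inference using cross U-statistics. \emph{Bernoulli} 30.

Kleibergen, F.\ (2002). Pivotal statistics for testing structural parameters in instrumental variables regression. \emph{Econometrica} 70.

Kleibergen, F.\ (2005). Testing parameters in GMM without assuming that they are identified. \emph{Econometrica} 73.

Lim, D., W.\ Wang and Y.\ Zhang (2024). A dimension-agnostic bootstrap Anderson-Rubin test for instrumental variable regressions. arXiv:2412.01603.

Matsushita, Y.\ and T.\ Otsu (2024). A jackknife Lagrange multiplier test with many weak instruments. \emph{Econometric Theory} 40.

Maurer, A.\ (2003). A bound on the deviation probability for sums of non-negative random variables. \emph{J.\ Inequal.\ Pure Appl.\ Math.} 4.

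Meinshausen, N., L.\ Meier and P.\ B\"uhlmann (2009). $p$-values for high-dimensional regression. \emph{J.\ Amer.\ Statist.\ Assoc.} 104.

Meng, A.\ (2026). Weak-instrument inference and model diagnostics in double machine learning for linear instrumental variable models. arXiv:2611.10863.

Mikusheva, A.\ (2021). Many weak instruments in time series econometrics. Working paper, MIT.

Mikusheva, A.\ and L.\ Sun (2022). Inference with many weak instruments. \emph{Rev.\ Econ.\ Stud.} 89.

Moreira, M.\ J.\ (2003). A conditional likelihood ratio test for structural models. \emph{Econometrica} 71.

Navjeevan, M.\ (2023). An identification and dimensionality robust test for instrumental variables models. arXiv:2311.14892.

Soloff, J.\ A., R.\ F.\ Barber and R.\ Willett (2024). Bagging provides assumption-free stability. \emph{J.\ Mach.\ Learn.\ Res.} 25.

Stein, C.\ (1986). \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics.
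\par\endgroup

\newpage
\appendix
\numberwithin{equation}{section}
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Proofs}

Constants $C$ may change between lines and never depend on $n$. Under Assumption \ref{as:1}, $\|G(B)\|^2\le C_0$. Assumption \ref{as:2} then gives $\|G(B)\|_\infty\pto0$.

For any functions $u(B)\in\R^n$ and $T(B)\in\R$, not necessarily those in \eqref{eq:u}, let $\eta$ solve \eqref{eq:flow} and define
\[
S[u,T](t):=q\left(\av T_{\eta(t)}+\eta(t)'\dot\eta(t)\right).
\]
For a continuous function $S$, let $w_S(t):=\exp(-\int_0^tS)$ and $(\theta_aS)(t):=S(a+t)$. Let $\pv[S,U]$ be the ratio in Definition \ref{def} computed from $w_S$. It is continuous in $S$ under locally uniform convergence, and it does not increase when $S$ increases pointwise. For the pair in \eqref{eq:u}, write $S_n:=S[u,T]$. Then $w=w_{S_n}$ and $\pv=\pv[S_n,U]$. We also use the centred process $S_n^0:=S[u,\xi'G]$, which satisfies $S_n^0(0)=qN_n$.

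The argument runs as follows. Lemmas \ref{lem:tilt} and \ref{lem:stud} show that tilted averages are smooth and that studentisation is harmless. Lemma \ref{lem:stein} is the main step, an approximate integration by parts along the curve. Lemma \ref{lem:qi} turns it into an exact identity for every limit point of $S_n^0$. Lemma \ref{lem:roc} derives both size and power from that identity, and Lemma \ref{lem:var} bounds the variance of $N_n$.

\subsection{Lemmas}

Under $\av\cdot_\eta$ the $b_i$ are independent with means $p_i:=pe^{\eta_i}/(q+pe^{\eta_i})$. Put $q_i:=1-p_i$, $\partial_i:=\partial/\partial\eta_i$ and $\bar Y(\eta):=\av Y_\eta$.

\begin{lemma}\label{lem:tilt}
Let $Y(B)$ take values in a Euclidean space.
\begin{enumerate}
\item[(i)] $\av{\|Y\|}_\eta\le e^{\|\eta\|^2/4}\av{\|Y\|^2}^{1/2}$.
\item[(ii)] Both $\sum_i\|\partial_i\bar Y(\eta)\|^2$ and $\sum_{i,j}\|\partial_i\partial_j\bar Y(\eta)\|^2$ are at most $\av{\|Y\|^2}_\eta$.
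\item[(iii)] Take two pairs $(u,T)$ and $(\tilde u,\tilde T)$ with $\|u\|\le1$. Put $\epsilon_1:=\av{\|u-\tilde u\|^2}^{1/2}$ and $\epsilon_2:=\av{(T-\tilde T)^2}^{1/2}$. For each $L$ there is a constant $C_L$ such that $\epsilon_1\le1/C_L$ implies
\[
\sup_{|t|\le L}\big|S[u,T](t)-S[\tilde u,\tilde T](t)\big|\le C_L\big\{(1+\av{\tilde T^4}^{1/4})\epsilon_1+\epsilon_2\big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The density of the tilted law is $e^{\eta'(b-p\iota)}/\av{e^{\eta'(b-p\iota)}}$. Its denominator is at least one by Jensen's inequality. By Hoeffding's lemma its second moment is therefore at most $e^{\|\eta\|^2/2}$, and (i) follows from the Cauchy-Schwarz inequality.

For (ii), we have $\partial_i\bar Y=\av{Y(b_i-p_i)}_\eta$ and $\partial_i^2\bar Y=(1-2p_i)\partial_i\bar Y$. For $i\ne j$, $\partial_i\partial_j\bar Y=\av{Y(b_i-p_i)(b_j-p_j)}_\eta$. The functions $b_i-p_i$ and $(b_i-p_i)(b_j-p_j)$, $i<j$, are orthogonal, with squared norms at most $1/4$ and $1/16$. Bessel's inequality gives (ii).

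For (iii), note that $\|\eta(t)\|\le L$. As long as $\|\tilde\eta(t)\|\le L+1$, (i) and (ii) give $\|\dot\eta-\dot{\tilde\eta}\|\le\|\eta-\tilde\eta\|+C\epsilon_1$. By Gronwall's inequality, if $\epsilon_1$ is small then $\tilde\eta$ stays in this ball and $\|\eta-\tilde\eta\|+\|\dot\eta-\dot{\tilde\eta}\|\le C\epsilon_1$. Finally, (i) and (ii) give $|\av T_\eta-\av{\tilde T}_{\tilde\eta}|\le C\epsilon_2+C\av{\tilde T^4}^{1/4}\|\eta-\tilde\eta\|$.
\end{proof}

\begin{lemma}\label{lem:stud}
Let $r(B)$ be $\|\sigma\circ F(B)\|$ divided by the denominator in \eqref{eq:u}, with $r(B):=1$ if $F(B)=0$. Thus $u=r\,e\circ G$ and $T=r(\xi'G+\lambda(B))$. Under Assumptions \ref{as:1} and \ref{as:2},
\[
\E\big[r^8+(\xi'G)^4+\|e\circ G\|^4\,\big|\,B,D_B\big]\le C,\qquad r^{-2}=1+\|m\circ G\|^2+o_p(1).
\]
If also $\|m\circ G\|\pto0$, then $\E(r-1)^4$, $\E\|u-\xi\circ G\|^2$ and $\E(r\xi'G-\xi'G)^2$ all tend to zero.
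\end{lemma}

\begin{proof}
Condition on $(B,D_B)$ with $F\ne0$, and let $\gamma:=\|G\|_\infty$. The $e_i$ with $i\notin B$ remain independent with their original laws, which gives the two fourth-moment bounds. We have $r^{-2}=\sum_ie_i^2G_i^2+c_0\gamma^2$. The sum has mean $1+\|m\circ G\|^2$, and the second moments of its terms add up to at most $C_0^2\gamma^2$. Chebyshev's inequality gives the expansion of $r^{-2}$.

For independent $Y_i\ge0$ and $x>0$, $\Pp(\sum_i(Y_i-\E Y_i)\le-x)\le\exp(-x^2/(2\sum_i\E Y_i^2))$ (Maurer, 2003). Hence $r^2>2$ has conditional probability at most $\exp(-1/(8C_0^2\gamma^2))$. Since $r^2\le1/(c_0\gamma^2)$ always, the eighth moment of $r$ is bounded. The last three claims follow from uniform integrability, the Cauchy-Schwarz inequality and the boundedness of $\|m\circ G\|$.
\end{proof}

\begin{lemma}\label{lem:stein}
Let the $D_i$ be independent, let $\tilde\xi_i$ be a bounded function of $D_i$ with mean zero, and let $\tilde G$ be a bounded learner. In this lemma, put $u:=\tilde\xi\circ\tilde G$, $T:=\iota'u$ and $S:=S[u,T]$. Suppose that $\|u\|\le a$ and $\|u\|_\infty\le\delta$ always, and that $\E[T^4]\le a$. Let $\Psi:C[-L,L]\to\R$ be bounded, with first and second Fr\'echet derivatives bounded by $a$. Then
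\[
\big|\E[S(0)\Psi(S)]-\E\big[D\Psi(S)[\dot S]\big]\big|\le C\delta,
\]
where $C$ depends only on $a$, $L$ and $p$.
\end{lemma}

\begin{proof}
Let $u^{(i)}(B)$ be $u(B\setminus\{i\})$ with its $i$-th entry set to zero, and let $T^{(i)}:=\iota'u^{(i)}$. This pair, its curve $\eta^{(i)}$ and its process $S^{(i)}$ do not depend on $D_i$. Put $h:=\av u$ and $\rho:=1+\av{T^4}^{1/4}$. We show that, for every realisation of the data,
\begin{equation}\label{eq:key}
\sum_i\|S-S^{(i)}\|_\infty^2\le C\rho^2,\qquad\Big\|q\sum_ih_i(S-S^{(i)})-\dot S\Big\|_\infty\le C\rho\delta,
\end{equation}
where the norms are taken over $[-L,L]$.

These bounds imply the lemma. Indeed $S(0)=q\sum_ih_i$ and $h_i=\tilde\xi_i\av{\tilde G_i}$. The factor $\av{\tilde G_i}$ does not depend on $D_i$, because $\tilde G_i(B)=0$ when $i\in B$. Hence $\E[h_i\Psi(S^{(i)})]=0$. A Taylor expansion at $S$ and $|h_i|\le\delta$ now give
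\[
\E[S(0)\Psi(S)]=q\sum_i\E\big[h_i\{\Psi(S)-\Psi(S^{(i)})\}\big]=\E\big[D\Psi(S)[\dot S]\big]+O(\delta\,\E\rho^2).
\]

To prove \eqref{eq:key}, fix the data. All curves stay in the ball $\|\eta\|\le aL$, on which the $q_i$ are bounded away from zero. Let $\Xi:=(u,T/\rho)$ and $\Xi^{(i)}:=(u^{(i)},T^{(i)}/\rho)$. Let $v_i\in\R^{n+1}$ consist of the $i$-th unit vector of $\R^n$ followed by $1/\rho$, so that $\Xi^{(i)}(B)=\Xi(B\setminus\{i\})-u_i(B\setminus\{i\})v_i$. By Lemma \ref{lem:tilt}(i), $\av{\|\Xi\|^2}_\eta\le C$ on the ball, and hence also $\av{\|\Xi^{(i)}\|^2}_\eta\le C$. The tilted mean of $\Xi(B\setminus\{i\})$ is the mean of $\Xi$ given $b_i=0$, which equals $\bar\Xi-\partial_i\bar\Xi/q_i$. The tilted mean of $u_i(B\setminus\{i\})$ is $\bar u_i/q_i$. Therefore
\[
A_i:=\bar\Xi-\bar\Xi^{(i)}=\frac{\partial_i\bar\Xi+\bar u_iv_i}{q_i}.
\]
Since $q_i$ depends on $\eta_i$ only, Lemma \ref{lem:tilt}(ii) gives $\sum_i(\|A_i\|^2+\|DA_i\|_F^2)\le C$ on the ball. Integrating $DA_i$ along the curve gives $\sum_i\sup_t\|A_i(\eta(t))\|^2\le C$.

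Let $d_i:=\eta-\eta^{(i)}$ and $\Delta_i:=\bar\Xi(\eta)-\bar\Xi^{(i)}(\eta^{(i)})$. The first $n$ entries of $\Delta_i$ form $\dot d_i$, and $\|\Delta_i\|\le\|A_i(\eta)\|+C\|d_i\|$. Gronwall's inequality yields
\begin{equation}\label{eq:sq}
\sum_i\sup_t\big(\|d_i\|^2+\|\Delta_i\|^2\big)\le C.
\end{equation}
Expanding $\bar\Xi^{(i)}$ at $\eta$ gives
\[
\Delta_i=A_i(\eta)+D\bar\Xi(\eta)d_i-DA_i(\eta)d_i+O(\|d_i\|^2).
\]
Multiply by $qh_i$, sum over $i$, and put $\zeta:=q\sum_ih_id_i$. The last two terms contribute $O(\delta)$, by $|h_i|\le\delta$, \eqref{eq:sq} and the Cauchy-Schwarz inequality. Since $\|\eta(t)\|_\infty\le\delta L$, we have $|q-q_i|\le\delta L$. Replacing $qA_i$ by $q_iA_i$ therefore costs at most $\delta L\sum_i|h_i|\|A_i\|=O(\delta)$. It follows that
\begin{equation}\label{eq:lin}
q\sum_ih_i\Delta_i=D\bar\Xi(\eta)(h+\zeta)+\big(h\circ\dot\eta,\ h'\dot\eta/\rho\big)+O(\delta).
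\end{equation}
Because $\|h\circ\dot\eta\|\le a\delta$, the first $n$ entries read $\dot\zeta=D\bar u(\eta)(h+\zeta)+O(\delta)$, with $\zeta(0)=0$. On the other hand, $\ddot\eta=D\bar u(\eta)\dot\eta$ with $\dot\eta(0)=h$. By Gronwall's inequality,
\[
h+\zeta=\dot\eta+O(\delta),\qquad\dot\zeta=\ddot\eta+O(\delta).
\]
The last entry of \eqref{eq:lin} then gives $q\sum_ih_i\rho\Delta_{i,n+1}=\frac d{dt}\bar T(\eta)+h'\dot\eta+O(\rho\delta)$. Finally,
\[
S-S^{(i)}=q\big(\rho\Delta_{i,n+1}+d_i'\dot\eta+\eta'\dot d_i-d_i'\dot d_i\big).
\]
With \eqref{eq:sq}, this proves the first bound in \eqref{eq:key}. It also gives
\begin{align*}
q\sum_ih_i(S-S^{(i)})&=q\Big(\tfrac d{dt}\bar T(\eta)+(h+\zeta)'\dot\eta+\eta'\dot\zeta\Big)+O(\rho\delta)\\
&=q\Big(\tfrac d{dt}\bar T(\eta)+\|\dot\eta\|^2+\eta'\ddot\eta\Big)+O(\rho\delta)=\dot S+O(\rho\delta).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:qi}
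Suppose Assumptions \ref{as:1} and \ref{as:2} hold and $\|m\circ G\|\pto0$. Then $S_n^0$ is tight under locally uniform convergence. Every limit in distribution $S$ of a subsequence satisfies
\begin{equation}\label{eq:QI}
\E[\Gamma(\theta_aS)\,w_S(a)]=\E[\Gamma(S)]\qquad\text{for all }a\ge0\text{ and all measurable }\Gamma\ge0.
\end{equation}
\end{lemma}

\begin{proof}
On compact intervals, Lemma \ref{lem:tilt} gives $|S_n^0|+|\dot S_n^0|\le C(1+\av{(\xi'G)^4}^{1/4})=O_p(1)$. This proves tightness.

Choose $\delta_n\to0$ with $\Pp(\|G\|_\infty>\delta_n)\to0$, and put $\tilde G:=G\,1\{\|G\|_\infty\le\delta_n\}$. For fixed $K$, let $\tilde\xi_i$ be $\xi_i1\{|\xi_i|\le K\}$ minus its mean, and let $S_n^K:=S[\tilde\xi\circ\tilde G,\tilde\xi'\tilde G]$. By Lemma \ref{lem:stud} and $\E(\xi_i-\tilde\xi_i)^2\le C/K^2$,
\[
\E\|u-\tilde\xi\circ\tilde G\|^2+\E(\xi'G-\tilde\xi'\tilde G)^2\le C/K^2+o(1).
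\]
Moreover, $\E(\tilde\xi'\tilde G)^4\le C$ uniformly in $K$. By Lemma \ref{lem:tilt}(iii), $S_n^K-S_n^0\pto0$ locally uniformly as $n\to\infty$ followed by $K\to\infty$.

Fix $a>0$ and take $\Gamma(x)=\psi(x(t_1),\dots,x(t_k))\,\chi(\int_{-a}^ax^2)$. Here $\psi\ge0$ is smooth and bounded with bounded derivatives, and $\chi\ge0$ is smooth with compact support. For $s\in[0,a]$, put $\Psi_s(x):=\Gamma(\theta_sx)w_x(s)$. On the support of the cut-off, $\int_{s-a}^{s+a}x^2$ is bounded, and hence so is $\int_0^sx$. Thus $\Psi_s$ and its first two derivatives are bounded on $C[-L,L]$, uniformly in $s$, where $L:=2a+\max_j|t_j|$. For continuously differentiable $x$, direct differentiation gives
\[
D\Psi_s(x)[\dot x]=\partial_s\Psi_s(x)+x(0)\Psi_s(x).
\]
Lemma \ref{lem:stein}, with $\delta=2K\delta_n$, therefore yields $|\E[\partial_s\Psi_s(S_n^K)]|\le C_K\delta_n$. Integrating over $s$ shows that $\E\Psi_a(S_n^K)-\E\Psi_0(S_n^K)\to0$. Both functionals are bounded and Lipschitz, so letting $K\to\infty$ gives \eqref{eq:QI} for this $\Gamma$. Now let $\chi\uparrow1$. By monotone convergence, the two sides of \eqref{eq:QI} define measures with the same finite-dimensional distributions, and so they agree.
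\end{proof}

\begin{lemma}\label{lem:roc}
Let $S$ be a random continuous function satisfying \eqref{eq:QI}, and let $U$ be uniform on $(0,\tau)$ and independent of $S$.
\begin{enumerate}
\item[(i)] $\pv[S,U]$ is uniform on $(0,1)$.
\item[(ii)] Suppose $\E|S(0)|<\infty$ and $-\E[S(0)1_A]\le J(\Pp(A))$ for all events $A$, where $J\ge0$ is continuous on $[0,1]$. For $c>0$ define
\[
\Lambda_\tau(h):=\int_{1/2}^h\frac{ds}{J(s)+1/\tau},\qquad R_\tau(h):=\frac{\int_0^he^{-c\Lambda_\tau}}{\int_0^1e^{-c\Lambda_\tau}}.
\]
Then $\Pp(\pv[S+c,U]<\alpha)\ge1-R_\tau^{-1}(1-\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:QI}, $\E[w_S(a)]=1$, so $\tau^{-1}\int_0^\tau w_S$ is the density of a probability measure. Denote its expectation by $\tilde\E$, and let $\omega:=w_S/\int_0^\tau w_S$. Applying \eqref{eq:QI} for each value of $U$ gives, for integrable $\Gamma$,
\begin{equation}\label{eq:palm}
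\E[\Gamma(S,U)]=\tilde\E\int_0^\tau\Gamma(\theta_aS,a)\,\omega(a)\,da.
\end{equation}
For $c\ge0$, let $\omega_c$ be the density on $[0,\tau]$ proportional to $\omega(a)e^{-ca}$, and let $a(x)$ be its $x$-quantile. Then $\pv[\theta_aS+c,a]=\int_a^\tau\omega_c$. By \eqref{eq:palm}, the event $A_x:=\{\pv[S+c,U]\ge1-x\}$ has probability
\[
H(x):=\tilde\E\int_0^{a(x)}\omega.
\]
If $c=0$, then $H(x)=x$, which proves (i).

Now let $c>0$. We have $\dot\omega=-S\omega$ and $\tilde\E[\omega(0)]=1/\tau$. So \eqref{eq:palm} gives
\begin{equation}\label{eq:flux}
\tilde\E[\omega(a(x))]=-\E[S(0)1_{A_x}]+1/\tau\le J(H(x))+1/\tau.
\end{equation}
Let $\ell(x):=\omega(a(x))/\omega_c(a(x))$. It is proportional to $e^{ca(x)}$ and lies in $[e^{-c\tau},e^{c\tau}]$. Since $a'(x)=1/\omega_c(a(x))$, we have $H'=\tilde\E[\ell]$ and $\ell'=c\ell^2/\omega(a(x))$. By Tonelli's theorem, $H'$ is absolutely continuous with derivative $\tilde\E[\ell']$. The Cauchy-Schwarz inequality and \eqref{eq:flux} give, almost everywhere,
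\[
H''=c\,\tilde\E\Big[\frac{\ell^2}{\omega(a(x))}\Big]\ge\frac{c\,(H')^2}{\tilde\E[\omega(a(x))]}\ge\frac{c\,(H')^2}{J(H)+1/\tau}.
\]
Hence $\log H'-c\Lambda_\tau(H)$ is non-decreasing. Equivalently, the derivative of $H^{-1}$, which is a density on $[0,1]$, equals $e^{-c\Lambda_\tau}$ times a non-increasing function. This implies $H^{-1}\ge R_\tau$, and so $H(1-\alpha)\le R_\tau^{-1}(1-\alpha)$.
\end{proof}

\begin{lemma}\label{lem:var}
Under Assumption \ref{as:1}, $\E[N_n]=0$ and $\E[N_n^2]\le\kappa_p$.
\end{lemma}

\begin{proof}
For fixed $B$, let $\xi'G(B)=\sum_AT_A(B)$ be the Hoeffding decomposition with respect to $D_1,\dots,D_n$. The term $\xi_iG_i(B)$ vanishes for $i\in B$. For $i\notin B$, it has components only on sets $A'\cup\{i\}$ with $A'\subseteq B$. Hence $T_A(B)=0$ unless exactly one element of $A$ lies outside $B$. That event has probability $|A|qp^{|A|-1}\le\kappa_p$. By orthogonality and the Cauchy-Schwarz inequality,
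\[
\E[N_n^2]=\sum_A\E[\av{T_A}^2]\le\kappa_p\sum_A\E[\av{T_A^2}]=\kappa_p\E[(\xi'G)^2]\le\kappa_p.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:size}}

Under $H_0$, $m=0$ and Lemma \ref{lem:stud} gives $\E(T-\xi'G)^2\to0$. The processes $S_n$ and $S_n^0$ share the same curve, so $S_n-S_n^0\pto0$ locally uniformly by Lemma \ref{lem:tilt}(i). By Lemma \ref{lem:qi}, every subsequence has a further subsequence along which $\pv\dto\pv[S,U]$, where $S$ satisfies \eqref{eq:QI}. This limit is uniform by Lemma \ref{lem:roc}(i).\qed

\subsection{Proof of Theorem \ref{thm:power}}

Under Assumption \ref{as:3},
\[
T\ge r\xi'G+r\lambda-r(\lambda-\lambda(B))_+.
\]
Because $\lambda(B)$ is a function of $(B,D_B)$, Lemma \ref{lem:stud} shows that the right-hand side differs from $\xi'G+\lambda$ by a term tending to zero in $L^2$. Lemma \ref{lem:tilt}(i) then gives $S_n\ge S_n^0+q\lambda-o_p(1)$, uniformly on $[-\tau,\tau]$. Take any subsequence along which $S_n^0\dto S$. Monotonicity and continuity of $\pv[\cdot,U]$ give
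\[
\liminf_n\Pp(\pv\le\alpha)\ge\Pp(\pv[S+q\lambda,U]<\alpha).
\]
We apply Lemma \ref{lem:roc}(ii) with $c=q\lambda$ and functions $J$ that do not depend on the subsequence.

Let $I:=\phi\circ\Phi^{-1}$, and consider first $J=sI$ with $s>0$. As $\tau\to\infty$, $\Lambda_\tau\to\Phi^{-1}/s$. Dominated convergence gives $R_\tau(h)\to\Phi(\Phi^{-1}(h)+c/s)$, so
\begin{equation}\label{eq:gauss}
1-R_\tau^{-1}(1-\alpha)\to\Phi(c/s-z_\alpha).
\end{equation}

\emph{Part 1.} Let $\mathsf N$ be standard normal. Given $(B,D_B)$, $\xi'G$ is either zero or a sum of independent centred terms with total variance one. Its Lyapunov ratio is at most $C\|G\|_\infty$. Jensen's inequality, the central limit theorem and uniform integrability give, for every $x$,
\[
\E(-N_n-x)_+\le\E(-\xi'G-x)_+\le\E(\mathsf N-x)_++o(1).
\]
Hence $\E(-S(0)/q-x)_+\le\E(\mathsf N-x)_+$. For an event $A$ of probability $h\in(0,1)$, take $x=\Phi^{-1}(1-h)$ to obtain
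\[
-\E[S(0)1_A]\le q\{xh+\E(\mathsf N-x)_+\}=qI(h).
\]
The bound is trivial for $h\in\{0,1\}$, since $\E[S(0)]=0$ by Lemma \ref{lem:var}. Thus $J=qI$ is admissible, and \eqref{eq:gauss} gives $\mathcal P\ge\Phi(\lambda-z_\alpha)$.

By Lemma \ref{lem:var} and the Cauchy-Schwarz inequality, we may also take
\[
J(h)=q\min\big\{I(h),\sqrt{\kappa_ph(1-h)}\big\}.
\]
This equals $qI$ near $0$ and $1$. If $p\ge1/2$, then $\kappa_p\le1/2<2/\pi$, so $J<qI$ near $1/2$. The limit of $\Lambda_\tau$ then differs from $\Phi^{-1}/q$ by a bounded, non-decreasing and non-constant function. The limit of $R_\tau$ is continuous, strictly increasing, and strictly larger than $\Phi(\Phi^{-1}(\cdot)+\lambda)$ on $(0,1)$. This gives the strict inequality.

\emph{Part 2.} Lemma \ref{lem:var} gives $v\le\kappa_p$. Now $S(0)\sim\mathcal N[0,q^2v]$, so $J=q\sqrt v\,I$ is admissible and \eqref{eq:gauss} applies. We note for later use that the bound at a given $\tau$ depends only on $\lambda/\sqrt v$ and $q\tau\sqrt v$.

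\emph{Part 3.} Since $\|m\circ G\|$ is bounded, Lemma \ref{lem:stud} gives a constant $r_0>0$ with $\E(r_0-r)_+^2\to0$. Also
\[
T/\lambda_n\ge r_0-(r_0-r)_++r\xi'G/\lambda_n-r(1-\lambda(B)/\lambda_n)_+,
\]
and the last three terms tend to zero in $L^2$. By Lemma \ref{lem:tilt}(i) and $|\eta'\dot\eta|\le\tau$, $\inf_{|t|\le\tau}S_n(t)\pto\infty$. Hence $\pv\pto0$.\qed

\subsection{Proof of Proposition \ref{prop:mc}}

Under the conditions of Theorem \ref{thm:size}, $\E[T^2]=O(1)$ by Lemma \ref{lem:stud}. We work conditionally on the data, with $t\in[-\tau,\tau]$. Let $b^j$ be the indicator of $B_j$, and let $\hat\eta$ be the simulated curve. Define
\[
x_j:=(b^j-p\iota)'\eta,\qquad\hat x_j:=(b^j-p\iota)'\hat\eta,\qquad H_{jk}:=(b^j-p\iota)'u(B_k),
\]
and $\ell_k(x):=e^{x_k}/(M^{-1}\sum_je^{x_j})$. Then $\dot{\hat x}_j=M^{-1}\sum_kH_{jk}\ell_k(\hat x)$. Let $L_k(t)$ be the density of the law tilted by $\eta(t)$, evaluated at $B_k$, and let $\bar L$ be the average of the $L_k$. Then $\ell_k(x)=L_k/\bar L$.

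By Hoeffding's lemma, $H_{jk}$ for $j\ne k$, $\dot x_j(t)$ and $x_j^*:=\int_{-\tau}^\tau|\dot x_j|$ are sub-Gaussian, with constants depending only on $\tau$. Moreover, $e^{-x_k^*-\tau^2/8}\le L_k\le e^{x_k^*}$ and $H_{jj}=-pT(B_j)$. It follows that $\sup_t1/\bar L=O_p(1)$ and
\[
\max_{j\ne k}|H_{jk}|=O_p(\sqrt{\log M}),\qquad\max_j|H_{jj}|=O_p(M^{1/2}),\qquad\max_je^{x_j^*}=O_p(M^{1/4}).
\]
Consider the residual
\[
\varrho_j:=M^{-1}\sum_kH_{jk}\ell_k(x)-\dot x_j=(M\bar L)^{-1}\sum_k(H_{jk}-\dot x_j)L_k.
\]
Given $B_j$, the terms with $k\ne j$ are independent and centred. Their sum divided by $M$ therefore has unconditional fourth moment $O(M^{-2})$. A union bound, together with the bounds above for the term $k=j$, gives $\max_j\int|\varrho_j|\,dt=O_p(M^{-1/4})$.

As long as $\|\hat x-x\|_\infty\le1$, we have $|\ell_k(\hat x)-\ell_k(x)|\le C\ell_k(x)\|\hat x-x\|_\infty$. Also $\max_jM^{-1}\sum_k|H_{jk}|\ell_k(x)=O_p(\sqrt{\log M})$, uniformly in $t$. Gronwall's inequality yields
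\[
\sup_t\|\hat x-x\|_\infty\le O_p(M^{-1/4})\,e^{O_p(\sqrt{\log M})}=o_p(1).
\]
Thus $\ell_k(\hat x)=(1+o_p(1))L_k/\bar L$, uniformly in $k$ and $t$.

For $Y\in\{1,u,T\}$, H\"older's inequality bounds the moment of order $3/2$ of $e^{x_k^*}\|Y(B_k)\|$ by $O_p(1)$. The von Bahr-Esseen inequality for $Y=T$, and a variance bound otherwise, give $\int\|M^{-1}\sum_kL_kY(B_k)-\av Y_\eta\|\,dt\pto0$. Hence $\|\hat\eta-\eta\|$ and $\iota'(\hat\eta-\eta)$ tend to zero in probability, uniformly in $t$. By \eqref{eq:w}, $\hat\pv-\pv\pto0$.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Let $d$ attain the maximum in $\kappa:=\kappa_p$, and divide $n=dk$ observations into $k$ groups of size $d$. Put $c:=\lambda/\sqrt\kappa$ and $\mu:=(c/\sqrt k)^{1/d}$. Let $Z=I_n$ and $\beta_0=0$. Let $y_i\in\{-1,1\}$ be independent with means $m_i$, and let $X_i$ be $y_i$ plus independent standard normal noise. Under the null, $\beta=0$ and $m=0$. Under the alternatives, $\beta=1$ and $m_i=\mu s_i$, where the signs $s_i$ have product one in each group.

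If $i$ is the only member of its group outside $B$, let $F_i(B)$ be the product of the other $y_j$ in the group, the empty product being one. Otherwise let $F_i(B)=0$. The number $K$ of non-zero entries of $F(B)$ is binomial with parameters $k$ and $\kappa$, so Assumption \ref{as:2} holds.

Under an alternative, $\|\sigma\circ F\|^2=(1-\mu^2)K$. Given $B$, $m'F$ has mean $K\mu^d$ and variance at most $K\mu^2$. Hence $\lambda(B)\to c\sqrt\kappa=\lambda$ in $L^2$, and $\|m\|_\infty\to0$. Also $N_n=\av{\xi'F}/\sqrt{k\kappa}+o_p(1)$, and $\av{\xi'F}$ is the sum over groups of $(\kappa/d)\sum_i\xi_i\prod_{j\ne i}y_j$. These terms are independent, bounded and centred, with variance $\kappa^2+o(1)$. Thus $N_n\dto\mathcal N[0,\kappa]$.

Now draw the signs uniformly subject to the constraint, and let $Y_j$ be the product of the $y_i$ in group $j$. Any $d-1$ signs in a group are independent, so the likelihood ratio of this mixture to the null is $\prod_{j=1}^k(1+cY_j/\sqrt k)$. Under the null, its logarithm converges to $\mathcal N[-c^2/2,c^2]$. By the Neyman-Pearson lemma and Le Cam's third lemma, the average power of a test of asymptotic level $\alpha$ is at most $\Phi(c-z_\alpha)+o(1)$. For each $n$, some choice of signs has power no larger than the average.\qed

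\subsection{Proof of Proposition \ref{prop:few}}

Let $G^\circ:=q^{-1/2}(\iota-b)\circ f\nu(B)$, which is a bounded learner. Then $\E\|G-G^\circ\|^2\to0$, Assumption \ref{as:2} holds, and $\|m\circ G\|\pto0$. Since $\|m\|=O(1)$, Lemma \ref{lem:stud} shows that $(u,T)$ differs from $(u^\circ,T^\circ):=(e\circ G^\circ,e'G^\circ)$ by a term tending to zero in $L^2$, and $\E[(T^\circ)^4]=O(1)$. By Lemma \ref{lem:tilt}(iii), it suffices to study $S[u^\circ,T^\circ]$.

In case 2, put $x=e$, $\omega=1$ and $c=1$. In cases 1 and 3, put $c=0$, and ignore $x$ in case 1. Let $a$ be the matrix with rows $a_i'=e_if_i'$. In probability, $\max_i\|f_i\|(|e_i|+|x_i|)\to0$ and
\[
a'a\to I_l,\qquad\sum_ix_i^2f_if_i'\to\omega I_l,\qquad\sum_ix_ie_if_if_i'\to cI_l.
\]
Along a subsequence, $(Y_n,W_n)$ converges in distribution to a normal vector $(Y,W)$ with $W\ne0$ almost surely. By Skorokhod's representation we may assume that all these limits hold almost surely. Fix the data.

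Under the tilt $\eta=a\vartheta$, Lindeberg's theorem applies to the pair $a'(b-p\iota)$ and $f'((b-p\iota)\circ x)$, uniformly over bounded $\vartheta\in\R^l$. The limit is normal with means $pq\vartheta$ and $pqc\vartheta$, variances $pqI_l$ and $pq\omega I_l$, and covariance $pqcI_l$. Hence $\av\nu_\eta\to\mathsf n(W+qc\vartheta)$. Here $\mathsf n(z)$ is the mean of the unit vector in the direction of a $\mathcal N[pz,pq\omega I_l]$ vector, and $\mathsf n\equiv1$ in case 1.

By Lemma \ref{lem:tilt}(ii), $\sum_i\|\av{(b_i-p)\nu}_\eta\|^2$ is bounded. As $\max_i\|a_i\|\to0$, we obtain $\av{u^\circ}_\eta=\sqrt q\,a\,\mathsf n+o(1)$. Since $T^\circ=q^{-1/2}\nu'(qY_n-a'(b-p\iota))$, Gaussian integration by parts gives
\[
\av{T^\circ}_\eta\to\sqrt q\,\{\mathsf n'(Y-p\vartheta)-c\operatorname{div}\mathsf n\}.
\]
By Gronwall's inequality, $\eta(t)=a\vartheta(t)+o(1)$, where $\dot\vartheta=\sqrt q\,\mathsf n$ and $\vartheta(0)=0$. With $z:=Y+q\vartheta$, the limit process is therefore
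\[
S=q^{3/2}(\mathsf n'z-c\operatorname{div}\mathsf n),\qquad\dot z=q^{3/2}\mathsf n,\qquad z(0)=Y.
\]

In cases 1 and 3, $\mathsf n$ is a non-zero constant along the curve, and in case 3 it is a positive multiple of $W$. The coordinate $s:=\mathsf n'z/\|\mathsf n\|$ increases linearly, and $w_S\,dt\propto e^{-s^2/2}ds$.

In case 2, $\mathsf n$ is evaluated at $z$. By symmetry, $\mathsf n(z)=n_0(s)z/s$ with $s:=\|z\|$, where $n_0$ is Lipschitz, bounded, zero at zero and positive elsewhere. Thus $\dot s=q^{3/2}n_0(s)$, and $s$ runs through $(0,\infty)$ as $t$ runs through $\R$. Using $\operatorname{div}\mathsf n=n_0'+(l-1)n_0/s$, we find $w_S\,dt\propto s^{l-1}e^{-s^2/2}ds$.

In every case, $\int_0^\infty w_S/\int_{-\infty}^\infty w_S$ is the limit of $\pv^*$. As $\tau\to\infty$, both $U$ and $\tau-U$ diverge in probability, so $\pv[S,U]$ converges to this ratio. The convergence is uniform over subsequences, because the limit laws of $(Y,W)$ differ only in their bounded means.\qed

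\subsection{Proof of Proposition \ref{prop:jack}}

Put $\epsilon_n:=(\|A\|_{op}+\|A\mu\|_\infty)/s_n$, $\tilde x:=b\circ x-p\mu$ and $\hat x:=pA\mu+A\tilde x$, so that $F=(\iota-b)\circ\hat x$. The $\tilde x_j$ are independent and centred, with variances bounded away from zero and bounded fourth moments. Hence $\sum_i\E[\hat x_i^4]\le C\epsilon_n^2s_n^4$. Let $\Omega$ be diagonal with entries $\sigma_i^2(1-b_i)$, and let $\varsigma^2:=\|\sigma\circ F\|^2=\hat x'\Omega\hat x$. Then $\bar\varsigma^2:=\E[\varsigma^2]$ is of exact order $s_n^2$.

Since $A_{jj}=0$, the part of $\varsigma^2$ that depends on $(b_j,x_j)$ is $\Omega_{jj}\hat x_j^2+2\tilde x_jk_j+\tilde x_j^2l_j$. Here $l_j:=(A\Omega A)_{jj}$ and $k_j:=(A\Omega\hat x)_j-\tilde x_jl_j$ do not depend on $(b_j,x_j)$. The Efron-Stein inequality gives
\[
\Var[\varsigma^2]\le C\sum_j\E[\hat x_j^4+k_j^2+l_j^2]\le C\epsilon_n^2s_n^4.
\]
So $\varsigma/\bar\varsigma\to1$ in $L^2$, $\Pp(\varsigma<\bar\varsigma/2)\le C\epsilon_n^2$, and Assumption \ref{as:2} holds.

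Similarly, the part of $m'F$ that depends on $(b_j,x_j)$ is $m_j(1-b_j)\hat x_j+\tilde x_j(A(m\circ(\iota-b)))_j$. Therefore
\[
\E[m'F]=pq\,m'A\mu,\qquad\Var[m'F]\le C\big(\|m\|_\infty^2s_n^2+\|A\|_{op}^2\|m\|^2\big)=o(s_n^2).
\]
Pass to a subsequence along which $pqs_n/\bar\varsigma\to c_3$, where $c_3$ lies in a fixed compact subset of $(0,\infty)$. On the event $\varsigma\ge\bar\varsigma/2$, $\lambda(B)=m'F/\varsigma$ converges in $L^2$ to $\lambda:=c_1c_3$. The complement contributes at most $C(1+\|m\|)^2\epsilon_n^2\to0$, because $|\lambda(B)|\le C\|m\|$. Hence Assumption \ref{as:3} holds.

Finally, $\E(\xi'G-\xi'F/\bar\varsigma)^2\le\E(1-\varsigma/\bar\varsigma)^2\to0$, and
\[
\av{\xi'F}=pq\,\xi'Ax=pq(e'Ax-m'A\mu)+O_p(\|Am\|),\qquad\|Am\|=o(s_n).
\]
Thus $N_n\dto\mathcal N[0,v]$ with $v=c_2^2c_3^2$, and $\lambda/\sqrt v=c_1/c_2$. The bound in the proof of part 2 of Theorem \ref{thm:power} converges to $\Phi(c_1/c_2-z_\alpha)$ as $\tau\to\infty$, uniformly over the possible values of $c_3$.\qed

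\end{document}
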